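\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal Verification of (Mis)Information:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2em}

\begin{abstract}
Merlino and Tabasso show that a planner who wants the truth to spread may
leave part of a verification budget unspent and tolerate misinformation. We
give an elementary proof of their theorem. While misinformation survives,
whether the prevalence of the truth exceeds a given level depends on the sign
of a concave quadratic in the verification rate. Concavity gives the optimal
policy for every budget, and factoring the quadratic at one level gives the
cutoff on the diffusion rate. The steady state is never differentiated. The
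proof is self-contained, includes global stability, and shows that the cutoff
is exact.
\end{abstract}

\section{Introduction}

A false message can inform the person who checks it. Policies that encourage
verification therefore have two effects on the spread of the truth: more
people are able to learn it, but fewer false messages are around to prompt
them.

\citet{mt26}, henceforth MT, study this trade-off in an $SIS$
(\textit{Susceptible}-\textit{Infected}-\textit{Susceptible}) model with
biased agents. Their main theorem, Proposition~4, concerns a planner who buys
verification in order to maximize the long-run prevalence of the
truth.\footnote{Numbering and comparisons refer to the revised text of
arXiv:2207.01830, first posted in July 2022.} Small and large budgets should be
spent in full. If the diffusion rate is below a cutoff, which falls with
network density, intermediate budgets should not.

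The proof in MT, the only one we know of, applies the implicit function theorem
to the steady state and examines the derivative at the two ends of the region
in which misinformation survives. We instead fix a level $r$ and ask which
verification rates deliver a prevalence above $r$. In that region the answer is
given by a concave parabola. Prevalence therefore has a single peak, which
solves the planner's problem. When $r$ is the prevalence obtained by just
eradicating misinformation, one root of the parabola is known, so the cutoff
comes from a linear inequality.

The model, the theorem, the description of the budget thresholds and the
square-root formula for the cutoff are due to MT, who build on \citet{mpt23}.
MT also observe that, at a fixed prevalence, the marginal effect of
verification on their fixed-point map is decreasing. This observation is the
precursor of our concavity step. What we add is the reduction to a quadratic,
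and with it a proof that the peak is unique and the cutoff is necessary.

Our tools are standard. Locating an $SIS$ steady state by the single crossing
of a fixed-point map is as in \citet{jr07}, and comparing fixed points without
differentiating them is in the spirit of \citet{mr94}. Global stability in
multi-group $SIS$ models goes back to \citet{ly76}. We obtain it by squeezing
upper and lower limits, a familiar device in epidemiology
\citep[e.g.,][]{hhg85}. No result from these papers, or from MT, is used in our
proofs.

Section~\ref{model} recalls the model and Section~\ref{main} derives the sign
rule on which the argument rests. Section~\ref{planner} states the theorem,
Section~\ref{discussion} compares it with the original, and
Section~\ref{conclusions} concludes. The Appendix contains the proofs.

\section{The Model}\label{model}

\noindent\textbf{Agents \& Verification.} A true message, $0$, and a false one,
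$1$, circulate in a unit mass of agents. A share $x\in[0,1)$ is biased towards
message $0$ and the rest towards message $1$. Within each type, a share
$\alpha\in[0,1]$ verifies. Verifiers learn the truth from either message. The
other agents accept only the message that matches their bias.

\bigskip
\noindent\textbf{Information Prevalence.} Let $z_{1,t}$ and $z_{2,t}$ be the
shares of verifiers of types $0$ and $1$ who hold a belief at time $t$. Let
$z_{3,t}$ and $z_{4,t}$ be the corresponding shares of non-verifiers. The
prevalences of truth and misinformation are
\begin{align}
\rho_{0,t}&=x\alpha z_{1,t}+(1-x)\alpha z_{2,t}+x(1-\alpha)z_{3,t},
\label{rho0}\\
\rho_{1,t}&=(1-x)(1-\alpha)z_{4,t}. \label{rho1}
\end{align}
With network density $k>0$, transmission rate $\nu>0$ and death rate
$\delta>0$, the shares follow
\begin{equation}\label{ode}
\dot z_{j,t}=k\nu(1-z_{j,t})e_{j,t}-\delta z_{j,t},\qquad j=1,\dots,4,
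\end{equation}
where the exposures are $e_{1,t}=e_{2,t}=\rho_{0,t}+\rho_{1,t}$,
$e_{3,t}=\rho_{0,t}$ and $e_{4,t}=\rho_{1,t}$. The diffusion rate is
$\lambda=\nu/\delta$.

\bigskip
\noindent\textbf{Steady State.} A steady state is \textit{globally stable} if
every solution starting in $(0,1]^4$ converges to it. We write $\rho_0(\alpha)$
and $\rho_1(\alpha)$ for the prevalences in that state.

\bigskip
\noindent\textbf{Social Planner.} Verification has unit cost. Given a budget
$A\in(0,1]$, the planner chooses $\alpha^\ast\in[0,A]$ to maximize
$\rho_0(\alpha)$. A budget above one is equivalent to $A=1$.

\section{Diffusion of Truth and Misinformation}\label{main}

Write $a^+=\max\{a,0\}$ and set
\[
c=\frac1{\lambda k},\qquad
T(\alpha)=x+(1-x)\alpha-c,\qquad
M(\alpha)=(1-x)(1-\alpha)-c .
\]
Here $T+c$ is the mass of agents who can come to believe the truth, and $M+c$
is the mass who can be misinformed. Thus $T+M=1-2c$. The function $M$ decreases
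and vanishes at the \textit{eradication rate}
\[
\hat\alpha=1-\frac{c}{1-x}.
\]
We call misinformation \textit{viable} if $\hat\alpha>0$, that is, if
$\lambda k(1-x)>1$. Finally, suppressing the argument of $T$ and $M$, define
\begin{equation}\label{Q}
Q(\alpha,r)=r\,(T-r)\,(c+r+M^+)+c\,\alpha M^+ .
\end{equation}

\begin{prop}\label{prop-sign}
For each $\alpha\in[0,1]$, system \eqref{ode} has a globally stable steady
state. In it, $\rho_1=M^+$, and:
\begin{enumerate}[i.]
\item (Sign rule) For every $r>0$, $\rho_0(\alpha)-r$ has the same sign as
$Q(\alpha,r)$.
\item $\rho_0\geq T^+$, with equality if and only if $\alpha M^+=0$.
\item $\rho_0$ is continuous in $\alpha$, and $\rho_0<T+c$ when $\alpha>0$.
\end{enumerate}
\end{prop}

Without misinformation, the truth would reach $T^+$. The last term of
\eqref{Q} accounts for verifiers who learn it from a false message, and
part~(ii) says that it is the only source of any excess over $T^+$.

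\section{Optimal Verification}\label{planner}

Define the cutoff
\begin{equation}\label{cutoff}
\bar\lambda=
\begin{cases}
\dfrac1k\left(2+\sqrt{2-\dfrac1{1-x}}\,\right)&\text{if }x<1/2,\\[2ex]
\dfrac1{kx}&\text{if }x\geq1/2,
\end{cases}
\end{equation}
which is strictly decreasing in $k$. Parts (i) and (ii) below give the theorem
of MT, with an exact cutoff. Part (iii) says when the planner's preference is
strict.

\begin{prop}\label{prop-main}
For all $\lambda$, $k$ and $x$, there are thresholds
$0<\underline A\leq\bar A\leq1$ with the following properties.
\begin{enumerate}[i.]
\item If $A\leq\underline A$ or $A\geq\bar A$, then $\alpha^\ast=A$ is optimal.
\item If $\underline A<A\leq\bar A$, then $\alpha^\ast=\underline A\in(0,A)$ is
optimal. This range of budgets is non-empty if and only if
$\lambda<\bar\lambda$.
\item If misinformation is viable, then $\bar A<1$ and the optimum is unique
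unless $A=\bar A>\underline A$. If in addition $\lambda<\bar\lambda$, then
$\underline A<\hat\alpha<\bar A$. If misinformation is not viable,
$\alpha^\ast=A$ is optimal for every budget.
\end{enumerate}
\end{prop}

In particular, when misinformation is viable and $\lambda<\bar\lambda$, a
planner with $A\in[\hat\alpha,\bar A)$ can afford to eradicate it but strictly
prefers not to.

The reason can be read off \eqref{Q}. On $[0,\hat\alpha]$, each of its two
terms is a positive multiple of an increasing affine function of $\alpha$ times
a decreasing one. So $Q$ is a concave parabola in $\alpha$, and $\rho_0$ has a
single peak on this interval, at $\underline A$. Beyond $\hat\alpha$,
prevalence equals $T^+$, which regains the height of the peak at $\bar A$. It
remains to decide whether the peak lies strictly to the left of $\hat\alpha$,
and this takes one substitution. The same substitution identifies all lower
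rates that do better than $\hat\alpha$.

\begin{corollary}\label{cor}
Let misinformation be viable and let $r=(1-2c)^+$. A rate
$\alpha\in(0,\hat\alpha)$ satisfies $\rho_0(\alpha)>\rho_0(\hat\alpha)$ if and
only if
\[
\alpha>\frac{r(r+1-x)}{c+r(1-x)} .
\]
\end{corollary}

For example, let $x=0$ and $\lambda k=5/2$. Then $\hat\alpha=3/5$ and
$\rho_0(\hat\alpha)=1/5$, and every rate in $(2/5,3/5)$ does better. At
$\alpha=1/2$, the truth reaches $1/\sqrt{20}\approx0.224$.

\section{Discussion}\label{discussion}

\subsection{Scope of the Theorem}

By Proposition~\ref{prop-main}, some budget makes underspending
\textit{strictly} optimal if and only if
\[
x<\frac12
\qquad\text{and}\qquad
\frac1{1-x}<\lambda k<2+\sqrt{2-\frac1{1-x}} .
\]
Indeed, viability is necessary by part (iii), and for $x\geq1/2$ it forces
$\lambda>\bar\lambda$. In the remaining cases with $\lambda<\bar\lambda$,
part~(ii) holds through indifference, because small budgets sustain no
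information at all.

MT state their theorem for rates at which some information survives. When
misinformation is viable, the optimal rates in Proposition~\ref{prop-main} have
$\rho_0>0$, so this restriction changes nothing. When it is not viable,
$\rho_0$ is strictly increasing on those rates. Under the restriction,
part~(ii) therefore requires viability, which the proof in MT assumes
implicitly. MT also write the intermediate range as a closed interval, though
their discussion treats it as open. With the thresholds of part~(i), the left
endpoint has to be dropped, since a viable economy with $A=\underline A$ has
$A$ as its unique optimum.

\subsection{Comparison with the Original Proof}

The original argument computes $d\rho_0/d\alpha$ implicitly, signs its
denominator, evaluates its numerator at $\alpha=0$, takes a limit as
$\alpha\uparrow\hat\alpha$, and extends both signs by continuity. Here these
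steps are replaced by the concavity of \eqref{Q} and its factorization
\eqref{factor}.

Two delicate points disappear as a result. First, the limit in MT uses
$\rho_0\to1-2/(\lambda k)$, which is valid only for $\lambda k\geq2$. For slower
diffusion the limit is zero, and in our proof this is the immediate case.
Second, signs at the two ends do not rule out several turning points in
between, and monotonicity of the numerator at fixed $\rho_0$ needs a further
argument because $\rho_0$ moves with $\alpha$. The sign rule holds the level
fixed from the outset.

\section{Conclusions}\label{conclusions}

The steady-state prevalence of the truth solves a cubic equation, but that
equation is only quadratic in the planner's instrument. Reading it in this
direction yields the optimal policy for all budgets, together with the exact
parameter region in which tolerating misinformation pays. We have treated the
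benchmark model only. Whether a similar reduction exists under homophily is a
natural next question.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

\section{Proofs}

\noindent\textbf{Proof of Proposition \ref{prop-sign}.}
\textbf{The fixed point.} Let $f(e)=e/(c+e)$ and, for $r\geq0$,
\[
H(r)=\alpha f(r+M^+)+x(1-\alpha)f(r)
=(T+c)f(r)+\alpha\big[f(r+M^+)-f(r)\big].
\]
Subtracting $r$ and multiplying by $c+r$ gives
\begin{equation}\label{F}
F(r):=(c+r)\big[H(r)-r\big]=r(T-r)+\frac{c\,\alpha M^+}{c+r+M^+}
=\frac{Q(\alpha,r)}{c+r+M^+}.
\end{equation}
The function $F$ is positive on $(0,T^+)$. On $[T^+,\infty)$ it decreases
strictly to $-\infty$ from $F(T^+)\geq0$, and $F(T^+)=0$ exactly when
$\alpha M^+=0$. Its unique zero $r^\ast\geq T^+$ therefore satisfies (i) and
(ii). By (i), the sets $\{\alpha:r^\ast>r\}$ and $\{\alpha:r^\ast<r\}$ are open
in $[0,1]$ for each $r>0$, so $r^\ast$ is continuous. As $f<1$, we also have
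$r^\ast=H(r^\ast)<\alpha+x(1-\alpha)=T+c$ for $\alpha>0$. This gives (iii).

\smallskip
\noindent\textbf{Convergence.} Choose the unit of time so that $k\nu=1$ and
$\delta=c$. Solutions of \eqref{ode} stay in $[0,1]^4$. Summing \eqref{ode}
with the weights in \eqref{rho0} and \eqref{rho1},
\[
\dot\rho_{1,t}=\rho_{1,t}(M-\rho_{1,t}),\qquad
\dot\rho_{0,t}\geq\rho_{0,t}(T-\rho_{0,t}).
\]
Initially, $\rho_{1,t}$ is positive if $M>0$ and $\rho_{0,t}$ is positive if
$T>0$. By comparison with the logistic equation, $\rho_{1,t}\to M^+$ and
\[
T^+\leq\underline r:=\liminf\rho_{0,t}\leq\bar r:=\limsup\rho_{0,t}.
\]
Now write \eqref{ode} as $\dot z_{j,t}=(c+e_{j,t})[f(e_{j,t})-z_{j,t}]$. Each
share moves towards $f(e_{j,t})$ at a speed of at least $c$ times its distance
from it, and $f$ is continuous and increasing. Hence
\begin{equation}\label{squeeze}
f(\liminf e_{j,t})\leq\liminf z_{j,t}\leq\limsup z_{j,t}\leq f(\limsup e_{j,t}).
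\end{equation}
Inserting these bounds in \eqref{rho0} yields $\bar r\leq H(\bar r)$ and
$\underline r\geq H(\underline r)$, that is,
$F(\bar r)\geq0\geq F(\underline r)$. Since $F$ is strictly decreasing on
$[T^+,\infty)$, we get $\bar r\leq r^\ast\leq\underline r$. Thus
$\rho_{0,t}\to r^\ast$. By \eqref{squeeze}, each $z_{j,t}$ converges to
$f(\lim e_{j,t})$. This limit is a steady state and does not depend on the
initial condition. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-main}.} In Steps 1--3,
misinformation is viable.

\smallskip
\noindent\textbf{Step 1: A single peak.} Take $0\leq a<b<d\leq\hat\alpha$ and
put $r=\rho_0(b)$. By Proposition~\ref{prop-sign}(ii),
\begin{equation}\label{gain}
r>T(b)^+\geq T(0)^+=\rho_0(0)\geq0 .
\end{equation}
On $[0,\hat\alpha]$, $Q(\cdot,r)$ is a quadratic with leading coefficient
$-r(1-x)^2-c(1-x)<0$. It vanishes at $b$, so it is negative at $a$ or at $d$.
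By the sign rule,
\[
\rho_0(b)>\min\{\rho_0(a),\rho_0(d)\}.
\]
Let $\underline A$ maximize the continuous function $\rho_0$ on
$[0,\hat\alpha]$. Taking $d=\underline A$, and then $a=\underline A$, shows that
$\rho_0$ is strictly increasing on $[0,\underline A]$ and strictly decreasing on
$[\underline A,\hat\alpha]$. By \eqref{gain}, both $\underline A$ and
$P:=\rho_0(\underline A)$ are positive.

\smallskip
\noindent\textbf{Step 2: The policy.} On $[\hat\alpha,1]$ we have $\rho_0=T^+$.
Proposition~\ref{prop-sign}(iii) gives
\[
T(\hat\alpha)\leq P<T(\underline A)+c\leq T(\hat\alpha)+c=1-c=T(1),
\]
so $T(\bar A)=P$ for exactly one $\bar A\in[\hat\alpha,1)$. Hence $\rho_0$
rises strictly to $P$ on $[0,\underline A]$, stays below $P$ on
$(\underline A,\bar A)$, and rises strictly from $P$ on $[\bar A,1]$. This
proves the stated policy and its uniqueness. If $P=\rho_0(\hat\alpha)$, then
$\underline A=\hat\alpha=\bar A$. If $P>\rho_0(\hat\alpha)$, then
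$\underline A<\hat\alpha<\bar A$.

\smallskip
\noindent\textbf{Step 3: The cutoff.} It remains to show that some
$\alpha\in(0,\hat\alpha)$ gives more than $r:=\rho_0(\hat\alpha)=(1-2c)^+$ if and
only if $\lambda<\bar\lambda$.

If $\lambda k\leq2$, then $r=0$ and every such $\alpha$ does, by \eqref{gain}.
Viability then forces $x<1/2$, so $\lambda<\bar\lambda$ holds as well.

If $\lambda k>2$, then $r=T+M>0$. Substituting $T-r=-M$ in \eqref{Q},
\begin{equation}\label{factor}
Q(\alpha,r)=M\,\big[c\,\alpha-r(c+r+M)\big]\qquad\text{on }[0,\hat\alpha].
\end{equation}
Here $M>0$ for $\alpha<\hat\alpha$, and the bracket is affine and increasing in
$\alpha$. So a better rate exists if and only if the bracket is positive at
$\hat\alpha$, that is, $c\hat\alpha>(1-2c)(1-c)$. After division by $c^2$ this
reads $\lambda k-1/(1-x)>(\lambda k-2)(\lambda k-1)$, or
\[
(\lambda k-2)^2<2-\frac1{1-x}.
\]
For $x<1/2$, this is $\lambda<\bar\lambda$. For $x\geq1/2$ it fails, and so does
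$\lambda<\bar\lambda$, because $\lambda k>2\geq1/x$.

\smallskip
\noindent\textbf{Step 4: Misinformation is not viable.} Now $c\geq1-x$ and
$\rho_0=T^+$ is non-decreasing, so $\alpha^\ast=A$ is always optimal. Moreover,
$\lambda<\bar\lambda$ is equivalent to $x<c$: for $x\geq1/2$ this is
\eqref{cutoff}, and for $x<1/2$ both inequalities hold. If $x\geq c$, take
$\underline A=\bar A=1/2$. If $x<c$, then $\rho_0$ vanishes on $[0,\bar A]$ with
$\bar A=\min\{1,(c-x)/(1-x)\}$, and $\underline A=\bar A/2$ has the required
properties. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor}.} For $r=0$, this is
\eqref{gain}. For $r>0$, the bracket in \eqref{factor} equals
$[c+r(1-x)]\alpha-r(r+1-x)$, and the sign rule applies. \hfill$\blacksquare$

\end{document}
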